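\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\wt}{\widetilde}

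\title[Joint recovery of a radial sound speed and the source]{On the ranges of thermoacoustic operators and the joint recovery of a radial sound speed and the source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In thermoacoustic tomography one records on a sphere the wave generated by an unknown source. If the sound speed is constant, the record is equivalent to the spherical mean transform of the source. A long-standing question asks whether the same record also determines an unknown variable speed. We prove that in even dimensions one measurement determines every nonconstant smooth radial speed together with every nonzero nonnegative smooth source. Uniqueness holds among all smooth speeds and all smooth sources. No symmetry, analyticity, ordering or non-trapping condition is imposed on the competing pair, and an arbitrarily small open set of detectors suffices. In every dimension the same conclusion holds for all radial speeds, the constant one included, if the source consists of a single spherical harmonic. The main step shows that a speed must be radial as soon as one spherical harmonic is an eigenfunction of its Dirichlet-to-Neumann map at all frequencies.
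\end{abstract}

\maketitle

\section{Introduction and statements of main results}

This article concerns the question whether one thermoacoustic measurement determines both the source and the speed of sound. We study it when the true speed is radial and the speed and source competing with the true ones are arbitrary smooth functions. In even dimensions we prove uniqueness for every nonconstant radial speed and every nonzero nonnegative source. In all dimensions we prove it for every radial speed and every nonzero source consisting of one spherical harmonic.

Let $\Bb$ be the open unit ball in $\Rn$, $n\ge2$. By a \emph{speed} we mean a positive function $c\in C^\infty(\Rn)$ with $c-1\in C_c^\infty(\Bb)$. A \emph{source} is a real function $f\in C_c^\infty(\Bb)$. The pressure $u$ solves
\begin{equation}\label{wave}
\partial_t^2u=c^2\Delta u \ \text{ in } \Rn\times(0,\infty),\qquad u(\cdot,0)=f,\qquad \partial_tu(\cdot,0)=0,
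\end{equation}
and the measurement is
\[
\Wc_cf=u|_{\Sn\times(0,\infty)}.
\]
In applications $f$ is proportional to absorbed energy, so that $f\geq0$. See \cite{KK} for background.

For $c\equiv1$, knowing $\Wc_cf$ amounts to knowing the averages $\Mc f(x,t)$ of $f$ over the spheres with centers $x\in\Sn$ and radii $t>0$. These data are highly redundant, and the range of $\Mc$ has been described in \cite{FR,AKQ}. For odd $n$, Agrawal, Ambartsoumian, Krishnan and Singhal \cite[Theorem 1.4]{AAKS} put the description in the following form: a function $g\in C_c^\infty(\Sn\times(0,2))$ lies in $\Mc(C_c^\infty(\Bb))$ exactly when
\begin{equation}\label{range}
P(D^{n-2}t^{n-2}g)=0 \ \text{ in }\Bb.
\end{equation}
Here $D=\frac1t\frac{\D}{\D t}$, and the backprojection $PF(x)$ is the average of $F(\theta,|x-\theta|)$ over $\theta\in\Sn$.

In practice the speed is variable and not known. One hopes that the redundancy of the data is enough to identify it, that is, that a nonzero measurement satisfies the range conditions of only one speed. This leads to the following problem; see \cite{HKN,FH,SU}.

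\begin{problem}\label{P1}
Suppose that $\Wc_{c_1}f_1=\Wc_{c_2}f_2$ and $f_1\not\equiv0$. Does it follow that $c_1=c_2$ and $f_1=f_2$?
\end{problem}

The problem is nonlinear, and its linearization is unstable in every Sobolev scale \cite{SU}. Positive answers are known for constant speeds \cite{LU}, when $c_1^{-2}-c_2^{-2}$ is harmonic \cite{KM}, under monotonicity conditions on the two speeds \cite{KU}, for certain piecewise constant speeds \cite{KL}, when both quotients $f_j/c_j^2$ have a product structure \cite{CJLLT,CJLTZ}, and when source and speed obey a prescribed constitutive law \cite{Mo}, in each case under further hypotheses. The result closest to ours is due to Finch and Hickmann.

\begin{theorem}\cite[Theorem 4.10]{FH}
Let $n\ge3$ be odd, and let $c_1\neq c_2$ be non-trapping radial speeds. Then the ranges of $\Wc_{c_1}$ and $\Wc_{c_2}$ have only zero in common.
\end{theorem}

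All of these results restrict both pairs $(c_j,f_j)$, or the difference between them. In the theorems below, nothing is assumed about $(c_2,f_2)$.

Throughout, $Y$ denotes a real spherical harmonic with $L^2(\Sn)$ norm one, and $\Gamma$ denotes a nonempty open subset of $\Sn$. A function is \emph{of type $Y$ about $x_0$} if it has the form $a(r)Y(\theta)$ in the polar coordinates $x=x_0+r\theta$. When no center is mentioned, ``radial'' and ``of type $Y$'' refer to the origin.

\begin{theorem}\label{Thm:Even}
Let $n$ be even. Let $c_1\not\equiv1$ be a speed that is radial about some point $x_0$, and let $f_1\ge0$ be a nonzero source. If a speed $c_2$ and a source $f_2$ satisfy
\begin{equation}\label{samedata}
\Wc_{c_2}f_2=\Wc_{c_1}f_1 \quad\text{on } \Gamma\times(0,\infty),
\end{equation}
then $c_2=c_1$ and $f_2=f_1$.

The condition $f_1\geq0$ can be replaced by the following weaker one: for some $m\ge0$, the component of degree $m$ in the spherical harmonic expansion of $f_1$ about $x_0$ is nonzero and of type $Y$ for some $Y$.
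\end{theorem}

For $m=0$ the weaker condition says only that the spherical means of $f_1$ centered at $x_0$ do not all vanish.

\begin{theorem}\label{Thm:Single}
Let $n\ge2$. Let $c_1$ be a speed that is radial about $x_0$, with $c_1\equiv1$ allowed, and let $f_1$ be a nonzero source of type $Y$ about $x_0$. If a speed $c_2$ and a source $f_2$ satisfy \eqref{samedata}, then $c_2=c_1$ and $f_2=f_1$.
\end{theorem}

In particular, for data consisting of one harmonic, the condition \eqref{range} detects every smooth inhomogeneity of the medium.

\begin{corollary}\label{Cor}
Let $n$ be odd, and let $g(\theta,t)=Y(\theta)g_0(t)$, with $0\not\equiv g_0\in C_c^\infty((0,2))$ real, satisfy \eqref{range}. If $\Wc_cf=\partial_tD^{(n-3)/2}t^{n-2}g$ for some speed $c$ and some source $f$, then $c\equiv1$.
\end{corollary}

What makes it possible to handle an arbitrary competitor is a symmetry theorem. For $z\ge0$ and $h\in C^\infty(\Sn)$, let $\psi_h$ solve
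\begin{equation}\label{dirichlet}
\Delta\psi_h=zc^{-2}\psi_h\ \text{ in }\Bb,\qquad \psi_h|_{\Sn}=h,
\end{equation}
and let $\Lambda_c(z)h=\partial_r\psi_h|_{\Sn}$ be the Dirichlet-to-Neumann map.

\begin{theorem}\label{Thm:Sym}
Let $n\geq2$, let $c$ be a speed, and fix a spherical harmonic $Y$. The following are equivalent.
\begin{enumerate}[(i)]
\item The speed $c$ is radial.
\item For some nonzero source $f$, the measurement has the form $\Wc_cf(\theta,t)=Y(\theta)g(t)$.
\item $Y$ is an eigenfunction of $\Lambda_c(z)$ for every $z>0$.
\end{enumerate}
Moreover, every source as in (ii) is of type $Y$.
\end{theorem}

These theorems do not settle Problem \ref{P1} in full. They say nothing when neither speed is radial, and Theorem \ref{Thm:Even} covers neither odd dimensions nor $c_1\equiv1$.

Theorem \ref{Thm:Sym} has relatives in the literature. Radial symmetry is known to follow from a symmetry of the whole Dirichlet-to-Neumann map; see \cite{Sp}. For constant $Y$, condition (iii) is the constant flow property of the operator $c^2\Delta$. Savo \cite{Sa} characterized this property for analytic Riemannian metrics, and it was studied for two-phase conductors in \cite{CMS}. Our proof uses the boundary control method of Belishev \cite{Bel}. To prove Theorem \ref{Thm:Even} we exploit the logarithmic branch point of the resolvent in even dimensions, a familiar feature of scattering theory (see, for example, \cite{CH}). It lets us extract a single harmonic from the measurement, provided that no two degrees have the same phase shift at all frequencies. Lemma \ref{Lem:Distinct} establishes the latter for every nonconstant radial speed.

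We close this section with the three known results on which the proofs rely. The first is approximate controllability, which follows from Tataru's unique continuation theorem. It is usually stated for a Laplace--Beltrami operator plus a potential. The operator $c^2\Delta$ takes that form, for the metric $c^{-2}\D x^2$, when the unknown function is multiplied by $c^{(n-2)/2}$.

\begin{theorem}[{\cite{Ta}, \cite[Theorem 3.10]{KKL}}]\label{Thm:Tataru}
Let $c$ be a speed, and let $d(x)$ be the distance from $x\in\overline\Bb$ to $\Sn$ in the metric $c^{-2}\D x^2$. For $T>0$ and $h\in C_c^\infty(\Sn\times(0,T))$, let $w^h$ solve $\partial_t^2w=c^2\Delta w$ in $\Bb\times(0,T)$ with boundary value $h$ and zero initial data. Then the functions $w^h(\cdot,T)$ are supported in $\{d\le T\}$ and form a dense subspace of $L^2(\{d\le T\})$.
\end{theorem}

The second collects facts about the modified Bessel functions $I_\nu$ and $K_\nu$; see \cite[\S\S10.29, 10.31, 10.44]{NIST}. For $z=\kappa^2$ with $\kappa>0$, and for a degree $m\geq0$, we write
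\[
\mu=\frac{n-2}2,\qquad \nu=m+\mu,\qquad i_m(r)=r^{-\mu}I_\nu(\kappa r),\qquad k_m(r)=r^{-\mu}K_\nu(\kappa r).
\]

\begin{lemma}\label{Lem:Bessel}
Let $n$ be even, and let $\Phi(x)=(2\pi)^{-n/2}(\kappa/|x|)^{\mu}K_\mu(\kappa|x|)$ be the decaying fundamental solution of $z-\Delta$.
\begin{enumerate}[(a)]
\item We have $\Phi=G+J\log\kappa$, where
\[
J(x)=(-1)^{\mu+1}(2\pi)^{-n/2}(\kappa/|x|)^{\mu}I_\mu(\kappa|x|),\qquad G(x)=J(x)\log|x|+|x|^{2-n}e(z|x|^2),
\]
and $e$ is an entire function. The kernel $J$ is entire in $(x,z)$, and $(z-\Delta)J=0$.
\item Let $F=a(r)Y(\theta)\in L^2$ be supported in $\overline\Bb$, with $Y$ of degree $m$, and put $\ell_m(a)=\int_0^1a\,i_m\,r^{n-1}\D r$. Then
\[
J*F=(-1)^{\nu+1}\ell_m(a)\,i_mY \ \text{ in }\Rn,\qquad \Phi*F=\ell_m(a)\,k_mY\ \text{ for } r>1.
\]
\item Both $Z_\nu=I_\nu$ and $Z_\nu=(-1)^\nu K_\nu$ satisfy $Z_{\nu+1}(t)=Z_\nu'(t)-\frac\nu tZ_\nu(t)$.
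\end{enumerate}
\end{lemma}

The third is the Phragm\'en--Lindel\"of theorem for the upper and lower half-planes, combined with Liouville's theorem.

\begin{lemma}\label{Lem:PL}
Let $E$ be an entire function with $|E(z)|\le Ce^{C|z|^{1/2}}$ on $\Cb$ and $|E(z)|\le C(1+|z|)^N$ on $\Rb$. Then $E$ is a polynomial of degree at most $N$.
\end{lemma}

\section{Proofs}

We begin with the statements about one harmonic, Theorems \ref{Thm:Sym} and \ref{Thm:Single}, and then turn to general sources. The letter $C$ stands for positive constants that do not depend on $z$.

Put $q=c^{-2}$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Sn)$ and $(\cdot,\cdot)$ for that of $\Hc=L^2(\Bb,q\,\D x)$. Let $\Ac$ be the operator $-c^2\Delta$ in $\Hc$ with the Dirichlet boundary condition. It is self-adjoint and positive, with compact resolvent. If $\wt h$ is the harmonic extension of $h$, then the solution of \eqref{dirichlet} is $\psi_h=\Ac(\Ac+z)^{-1}\wt h$. For $f\in\Hc$ set
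\[
N_f(z)=\partial_r(\Ac+z)^{-1}f|_{\Sn}.
\]
Green's formula shows that $\Lambda_c(z)$ is symmetric and that
\begin{equation}\label{green}
\langle(\Lambda_c(z)-\Lambda_c(0))h,h'\rangle=z\,(\psi_h,\wt{h'}),\qquad \langle N_f(z),h\rangle=-(f,\psi_h).
\end{equation}
Both expressions therefore extend to meromorphic functions of $z\in\Cb$, with poles only on the negative real axis.

\begin{lemma}\label{Lem:Inj}
If $f\in\Hc$ and $N_f(z)=0$ for all $z>0$, then $f=0$.
\end{lemma}
\begin{proof}
The function $(\Ac+z)^{-1}f$ is meromorphic with values in $H^2(\Bb)$, and its residues are the projections of $f$ onto the eigenspaces of $\Ac$. Each projection thus has zero Dirichlet and Neumann data, and vanishes by elliptic unique continuation.
\end{proof}

Given a source $f$ and $z=\kappa^2>0$, let $v=\kappa^{-1}\int_0^\infty e^{-\kappa t}u(\cdot,t)\,\D t$, where $u$ solves \eqref{wave}. Then $v$ is the unique $H^2(\Rn)$ solution of
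\begin{equation}\label{resolvent}
(zq-\Delta)v=qf,
\end{equation}
and it is smooth. With $h=v|_{\Sn}$ we have $v=\psi_h+(\Ac+z)^{-1}f$ in $\Bb$, so that
\begin{equation}\label{cauchy}
\partial_rv|_{\Sn}=\Lambda_c(z)(v|_{\Sn})+N_f(z).
\end{equation}
Objects belonging to the pair $(c_j,f_j)$ will be written $q_j$, $v_j$, $\Lambda_j$, $N_j$.

\begin{lemma}\label{Lem:Ext}
Condition \eqref{samedata} implies that
\begin{equation}\label{outside}
v_1=v_2 \ \text{ in }\Rn\setminus\Bb \ \text{ for all } z>0.
\end{equation}
If \eqref{outside} holds and $c_1=c_2$, then $f_1=f_2$.
\end{lemma}
\begin{proof}
The difference $v_1-v_2$ is annihilated by $z-\Delta$ in a neighborhood of $\Rn\setminus\Bb$, and so it is real analytic there. It vanishes on $\Gamma$, hence on all of $\Sn$. An $H^2$ solution of the exterior Dirichlet problem for $z-\Delta$ with zero boundary value is zero, which gives \eqref{outside}. If also $c_1=c_2$, then \eqref{cauchy} gives $N_{f_1-f_2}\equiv0$, and Lemma \ref{Lem:Inj} applies.
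\end{proof}

Property \eqref{outside} persists when $\Bb$ is replaced by a larger ball centered at $x_0$. After a translation and a dilation, we may therefore assume in Theorems \ref{Thm:Even} and \ref{Thm:Single} that $x_0=0$ and that \eqref{outside} holds.

\begin{lemma}\label{Lem:Branch}
Let $f$ be a nonzero source such that $v|_{\Sn}=b(z)Y$ for all $z>0$. Then $b$ has no meromorphic extension to $\Cb$.
\end{lemma}
\begin{proof}
Let $m$ be the degree of $Y$. Outside $\Bb$ we have $v=b(z)k_m(r)Y(\theta)/k_m(1)$, so \eqref{cauchy} reads
\begin{equation}\label{cauchyY}
b(z)\Big(\frac{\kappa K_\nu'(\kappa)}{K_\nu(\kappa)}-\mu\Big)Y=b(z)\Lambda_c(z)Y+N_f(z).
\end{equation}
By Lemma \ref{Lem:Inj}, $b\not\equiv0$. Suppose that $b$ extends meromorphically. Pairing \eqref{cauchyY} with $Y$ shows that $\kappa K_\nu'(\kappa)/K_\nu(\kappa)$ is a meromorphic function of $z\in\Cb$. It is real for $z>0$, and hence real on the whole real axis away from its poles. Now continue it through the upper half-plane to $z=-k^2$, $k>0$. Since $K_\nu(ik)$ is a constant multiple of the Hankel function $H=H^{(2)}_\nu(k)$, the value obtained is $kH'/H$. By the Wronskian formula for Bessel functions, its imaginary part equals $-2/(\pi|H|^2)\ne0$. This is a contradiction.
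\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sym}]
If $c$ is radial, then by separation of variables every source of type $Y$ produces a wave of type $Y$. So (i) implies (ii).

Assume (ii). Then $v|_{\Sn}=b(z)Y$. Pairing \eqref{cauchyY} with a smooth $h\perp Y$ gives
\[
b(z)\langle\Lambda_c(z)Y,h\rangle=-\langle N_f(z),h\rangle .
\]
If $\langle\Lambda_c(z)Y,h\rangle$ were not identically zero, $b$ would be a quotient of meromorphic functions, contrary to Lemma \ref{Lem:Branch}. So (ii) implies (iii).

Now assume (iii). Let $m$ be the degree of $Y$, and put $H=\wt Y=r^mY(\theta)$. We prove (i) in three steps.

\emph{Step 1: a subspace invariant under both $\Ac$ and the distance function.} Let $E_\lambda$ be the eigenprojections of $\Ac$. Let $\Uc\subset\Hc$ be the closed span of the functions $E_\lambda H$, and let $\Pi$ be the orthogonal projection onto $\Uc$. Then $H\in\Uc$, and $\Pi$ commutes with all bounded functions of $\Ac$. For smooth $h\perp Y$, condition (iii), the identity $\Lambda_c(0)Y=mY$ and \eqref{green} give
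\[
0=(\psi_Y,\wt h)=\sum_\lambda\frac{\lambda}{\lambda+z}\,(E_\lambda H,\wt h),\qquad z>0.
\]
Taking residues, we find that $\wt h\perp\Uc$. Consequently
\begin{equation}\label{proj}
\Pi\wt h=\langle h,Y\rangle H\qquad\text{for every } h\in C^\infty(\Sn).
\end{equation}
By Duhamel's principle, the waves of Theorem \ref{Thm:Tataru} are given by
\[
w^h(\cdot,T)=-\int_0^T\Ac^{-1/2}\sin\big((T-t)\Ac^{1/2}\big)\,\partial_t^2\wt h(\cdot,t)\,\D t,
\]
where $\wt h(\cdot,t)$ is the harmonic extension of $h(\cdot,t)$. In view of \eqref{proj},
\[
\Pi w^h(\cdot,T)=w^{h_Y}(\cdot,T),\qquad h_Y(\theta,t)=\langle h(\cdot,t),Y\rangle Y(\theta).
\]
Theorem \ref{Thm:Tataru} now shows that $\Pi$ maps $L^2(\{d\le T\})$ into itself. Being self-adjoint, $\Pi$ commutes with multiplication by the indicator function of $\{d\le T\}$, for every $T>0$. Approximating uniformly by step functions, we obtain
\begin{equation}\label{module}
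\varphi(d)\,\Uc\subset\Uc\qquad\text{for every continuous function }\varphi.
\end{equation}

\emph{Step 2: on a level set of $d$, the elements of $\Uc$ are proportional.} Let $R\in[0,1)$ be the smallest number such that $c$ is radial on $\{|x|\ge R\}$, and suppose that $R>0$. For $R\le|x|\le1$ we have $d(x)=\int_{|x|}^1\D r/c(r)$. In particular, $d$ equals a constant $s_0$ on the sphere $\{|x|=R\}$. Inside this sphere, $d-s_0$ is the distance to the sphere in the metric $c^{-2}\D x^2$.

By the tubular neighborhood theorem there is $s_1$, with $s_0<s_1<d(0)$, that has the following properties. On the collar $\{s_0<d<s_1\}$ the function $d$ is smooth and $|\nabla d|=1/c$. For $s_0<s<s_1$ the level set $\Sigma_s=\{d=s\}$ is a smooth, compact, connected hypersurface. Note also that each set $\{d<s\}$ is connected, because its points are joined to $\Sn$ by shortest paths, along which $d$ decreases.

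We claim that if $U\in\Uc$ is continuous and $s_0<s<s_1$, then $U|_{\Sigma_s}$ is a constant multiple of $H|_{\Sigma_s}$. Let $h\perp Y$ be smooth. By \eqref{module}, $(\varphi(d)U,\wt h)=0$ for all $\varphi\in C_c((s_0,s_1))$. The coarea formula gives
\begin{equation}\label{level}
\int_{\Sigma_s}U\,\wt h\;c^{-1}\,\D S=0,\qquad s_0<s<s_1,
\end{equation}
and the same holds with $H$ in place of $U$. By the maximum principle in $\{d>s\}$, $H$ does not vanish identically on $\Sigma_s$. We can therefore choose a constant $\alpha$ so that the measure $(U-\alpha H)c^{-1}\D S$ on $\Sigma_s$ annihilates $H$. By \eqref{level}, this measure then annihilates all harmonic polynomials.

It follows that its Newtonian potential (logarithmic potential if $n=2$) vanishes near infinity, and hence on the connected open set $\Rn\setminus\{d\ge s\}$. A single layer potential with continuous density is continuous, so the potential vanishes on $\Sigma_s$. By the maximum principle it also vanishes on $\{d>s\}$. Thus the measure is zero, and the claim follows.

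\emph{Step 3: the level sets are spheres.} Put
\[
U=\Ac^{-1}\big((d-s_1)_+H\big).
\]
This function belongs to $\Uc$ by \eqref{module}, and to $C^1(\overline\Bb)$ by elliptic regularity. It is harmonic in $\Bb\cap\{d<s_1\}$ and vanishes on $\Sn$. By Green's formula and \eqref{proj},
\[
\langle\partial_rU,h\rangle=-\big((d-s_1)_+H,\wt h\big)=-\beta\langle h,Y\rangle,\qquad \beta=\big((d-s_1)_+H,H\big)>0.
\]
Thus $\partial_rU=-\beta Y$ on $\Sn$. The function
\[
-\beta\,\omega(r)H,\qquad \omega(r)=\int_1^rt^{1-n-2m}\,\D t,
\]
is harmonic away from the origin and has the same Cauchy data on $\Sn$. It therefore coincides with $U$ on the connected set $\{d<s_1\}$.

Since $\omega$ is strictly increasing, Step 2 shows that $|x|$ is constant on $\Sigma_s\cap\{H\ne0\}$ for each $s\in(s_0,s_1)$. Hence $\nabla d(x)$ is parallel to $x$ at the points of the collar where $H\ne0$, and by continuity on the whole collar. Each $\Sigma_s$, being compact and connected, is then a sphere centered at the origin. So $d$ is radial on the collar, and so is $c=1/|\nabla d|$. This contradicts the minimality of $R$. Hence $R=0$, which is (i).

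It remains to prove the last assertion. Let $f$ be as in (ii). We now know that $c$ is radial, and \eqref{cauchyY} shows that $N_f(z)$ is a multiple of $Y$. Let $f'$ be the part of $f$ orthogonal to all functions of type $Y$. By separation of variables $N_{f'}\equiv0$, and Lemma \ref{Lem:Inj} gives $f'=0$.
\end{proof}

We next record some facts about radial speeds. For radial $c$ and $Y$ of degree $m$, the substitution
\[
\psi=r^{-\mu}y(\xi)Y(\theta),\qquad \xi=\log r,\qquad \rho(\xi)=e^{2\xi}q(e^\xi),
\]
turns $\Delta\psi=zq\psi$ into
\begin{equation}\label{ode}
y''=(\nu^2+z\rho)y,\qquad \xi\in\Rb.
\end{equation}
Let $z>0$. The solutions for which $\psi$ is regular at the origin are the multiples of $r^\nu\phi(r)$, where
\[
\phi(r)=1+z\int_0^rs^{-2\nu-1}\int_0^st^{2\nu+1}q(t)\phi(t)\,\D t\,\D s .
\]
We denote by $y_\nu$ the multiple with $y_\nu(0)=1$. Then $y_\nu>0$, $y_\nu'\ge0$, and $y_\nu'/y_\nu\to\nu$ as $\xi\to-\infty$. Moreover,
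\begin{equation}\label{weyl}
\Lambda_c(z)Y=(y_\nu'(0)-\mu)Y,
\end{equation}
so $y_\nu'(0)$ is real analytic in $z>0$. For $z\in\Cb$, let $\chi$ and $\vartheta$ be the solutions of \eqref{ode} with $\chi(0)=\vartheta'(0)=1$ and $\chi'(0)=\vartheta(0)=0$. They are entire in $z$, and $y_\nu=\chi+y_\nu'(0)\vartheta$. Finally, set
\[
\sigma(\xi)=\int_\xi^0\sqrt{\rho(t)}\,\D t,\qquad |y|_\xi=|y'(\xi)|+|z|^{1/2}|y(\xi)|.
\]

\begin{lemma}\label{Lem:Est}
Let $\xi$ range over a compact interval $[-X,0]$. Every solution of \eqref{ode} satisfies
\begin{equation}\label{grow}
|y|_\xi\le Ce^{|\operatorname{Re}\sqrt z|\,\sigma(\xi)}\,|y|_0,\qquad z\in\Cb,\ |z|\ge1.
\end{equation}
The regular solution satisfies
\begin{equation}\label{decay}
|y_\nu|_\xi\le C\kappa e^{-\kappa\sigma(\xi)},\qquad z=\kappa^2\ge1.
\end{equation}
\end{lemma}
\begin{proof}
The functions $F_\pm=y'\pm\sqrt z\sqrt\rho\,y$ obey
\[
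F_\pm'=\pm\sqrt z\sqrt\rho\,F_\pm+\big(\nu^2\pm\sqrt z\,(\sqrt\rho)'\big)y .
\]
The last term is bounded by $C|z|^{1/2}|y|\le C(|F_+|+|F_-|)$, and Gronwall's inequality gives \eqref{grow}. For $y=y_\nu$ and $z=\kappa^2$ we have $F_+\ge C^{-1}|y_\nu|_\xi$. Hence $F_+'\ge(\kappa\sqrt\rho-C)F_+$, and so $F_+(\xi)\le Ce^{-\kappa\sigma(\xi)}F_+(0)$. The quotient $w=y_\nu'/y_\nu$ solves $w'=\nu^2+z\rho-w^2$ and tends to $\nu$ at $-\infty$. Therefore $w(0)^2\le\nu^2+z\sup_{\xi\le0}\rho$, which gives $F_+(0)\le C\kappa$ and proves \eqref{decay}.
\end{proof}

The next lemma combines Theorem \ref{Thm:Sym} with a version of the Borg--Marchenko theorem. For the latter we follow the argument of Bennewitz \cite{Ben}.

\begin{lemma}\label{Lem:BM}
Let $c_1$ be a radial speed and $c_2$ any speed. If $\Lambda_2(z)Y=\Lambda_1(z)Y$ for one spherical harmonic $Y$ and all $z>0$, then $c_2=c_1$.
\end{lemma}
\begin{proof}
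By \eqref{weyl} and Theorem \ref{Thm:Sym}, $c_2$ is radial. Applying \eqref{weyl} again, we see that the regular solutions $y_{\nu,1}$ and $y_{\nu,2}$ of the two speeds have the same derivative at $\xi=0$. Fix $s$ with $0<s<\min_j\sigma_j(-\infty)$, define $\xi_j$ by $\sigma_j(\xi_j)=s$, and consider the entire function
\[
E(z)=\vartheta_1(\xi_1)\chi_2(\xi_2)-\chi_1(\xi_1)\vartheta_2(\xi_2).
\]
By \eqref{grow}, $|E(z)|\le Ce^{C|z|^{1/2}}$, and $E(z)=O(|z|^{-1/2})$ as $z\to-\infty$. For $z>0$ we can also write
\[
E(z)=\vartheta_1(\xi_1)y_{\nu,2}(\xi_2)-y_{\nu,1}(\xi_1)\vartheta_2(\xi_2),
\]
and then \eqref{grow} and \eqref{decay} give $E(z)=O(z^{-1/2})$ as $z\to+\infty$. Lemma \ref{Lem:PL} yields $E\equiv0$. On the other hand, $E(0)=\nu^{-1}\sinh(\nu(\xi_1-\xi_2))$, to be read as $\xi_1-\xi_2$ if $\nu=0$. Hence $\xi_1=\xi_2$ for every such $s$. As $s$ varies, this common value runs through $(-\infty,0)$. Thus $\sigma_1=\sigma_2$, and so $c_1=c_2$.
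\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Single}]
Assume that $x_0=0$ and that \eqref{outside} holds. By separation of variables $v_1|_{\Sn}=b(z)Y$, and $v_2$ has the same Cauchy data as $v_1$. Subtracting the two identities \eqref{cauchy}, we get
\[
b(z)\langle(\Lambda_1(z)-\Lambda_2(z))Y,h\rangle=\langle N_2(z)-N_1(z),h\rangle,\qquad h\in C^\infty(\Sn).
\]
By Lemma \ref{Lem:Branch}, $b$ is not a quotient of meromorphic functions, so $\Lambda_1(z)Y=\Lambda_2(z)Y$ for all $z>0$. Lemma \ref{Lem:BM} gives $c_1=c_2$, and Lemma \ref{Lem:Ext} gives $f_1=f_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
By the range theorem quoted in \eqref{range}, $g=\Mc f_0$ for a nonzero source $f_0$. Kirchhoff's formula gives $\partial_tD^{(n-3)/2}t^{n-2}g=\Wc_1f_1$ with $f_1=(n-2)!!\,f_0$. The source $f_1$ is of type $Y$ by Theorem \ref{Thm:Sym}, so Theorem \ref{Thm:Single} applies with $c_1\equiv1$.
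\end{proof}

For Theorem \ref{Thm:Even} we need to know that a nonconstant radial medium scatters different degrees differently. Let $m<m'$, $j=m'-m$ and $\nu'=m'+\mu$, and define
\[
\Dc=\big[e^{-\xi}(\partial_\xi-\nu'+1)\big]\cdots\big[e^{-\xi}(\partial_\xi-\nu-1)\big]\big[e^{-\xi}(\partial_\xi-\nu)\big].
\]
In the variable $r$ this is $r^{\nu'}D^jr^{-\nu}$, with $D=\frac1r\frac{\D}{\D r}$. The identity
\[
\big[\partial_\xi^2-(\nu+1)^2-ze^{2\xi}\big]e^{-\xi}(\partial_\xi-\nu)=e^{-\xi}(\partial_\xi-\nu-2)\big[\partial_\xi^2-\nu^2-ze^{2\xi}\big]
\]
shows that, on any interval where $\rho=e^{2\xi}$, the operator $\Dc$ maps solutions of \eqref{ode} with index $\nu$ to solutions with index $\nu'$. For even $n$ and $Z_\nu$ as in Lemma \ref{Lem:Bessel}(c),
\begin{equation}\label{ladder}
\Dc\big[Z_\nu(\kappa e^\xi)\big]=\kappa^jZ_{\nu'}(\kappa e^\xi).
\end{equation}

\begin{lemma}\label{Lem:Distinct}
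Let $n$ be even, let $c\not\equiv1$ be a radial speed, and let $m<m'$. Then there are at most countably many $z>0$ for which $\Dc y_\nu$ is a multiple of $y_{\nu'}$ on $\{\xi\ge0\}$.
\end{lemma}
\begin{proof}
The condition says that the Wronskian of $\Dc y_\nu$ and $y_{\nu'}$ vanishes at $\xi=0$. This Wronskian is real analytic in $z>0$. If the lemma fails, the condition therefore holds for every $z>0$, and we assume so. Let $\xi_*<0$ be the largest point of the support of $\rho-e^{2\xi}$, and put $\mathcal I=[\xi_*-1,0]$.

For a solution $y$ of \eqref{ode} with index $\nu$, let $\Tc y$ be the solution on $\Rb$ with index $\nu'$ that equals $\Dc y$ for $\xi\ge\xi_*$. The map $\Tc$ is linear, so
\begin{equation}\label{AB}
\Tc y=Ay+By',\qquad A=\vartheta'\,\Tc\chi-\chi'\,\Tc\vartheta,\qquad B=\chi\,\Tc\vartheta-\vartheta\,\Tc\chi .
\end{equation}
The functions $A(\xi,z)$ and $B(\xi,z)$ are smooth in $\xi$ and entire in $z$.

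We first show that they are polynomials in $z$. The Cauchy data of $\Tc y$ at $\xi=0$ are obtained from those of $y$ by a matrix whose entries are polynomials in $z$. By \eqref{grow}, $A$ and $B$ are therefore bounded by $Ce^{C|z|^{1/2}}$ on $\Cb$ and by a power of $|z|$ as $z\to-\infty$, uniformly for $\xi\in\mathcal I$. For $z=\kappa^2>0$ we may replace $\chi$ by $y_\nu=\chi+y_\nu'(0)\vartheta$ in \eqref{AB} without changing $A$ or $B$. By assumption $\Tc y_\nu=(\Tc y_\nu)(0)\,y_{\nu'}$, and the coefficient is bounded by a power of $\kappa$. Each product in the formulas for $A$ and $B$ now has one factor of size $e^{\kappa\sigma(\xi)}$, by \eqref{grow}, and one of size $e^{-\kappa\sigma(\xi)}$, by \eqref{decay}, up to powers of $\kappa$. So $A$ and $B$ grow at most polynomially as $z\to+\infty$ too. By Lemma \ref{Lem:PL},
\[
A=\sum_{l\ge0}A_l(\xi)z^l,\qquad B=\sum_{l\ge0}B_l(\xi)z^l,\qquad \xi\in\mathcal I,
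\]
with finite sums and smooth coefficients.

Put $\delta=\nu'^2-\nu^2\ne0$. Substituting $Ay+By'$ into the equation with index $\nu'$ and comparing the coefficients of $y'$ and $y$, we obtain
\[
B''+2A'=\delta B,\qquad A''+2(\nu^2+z\rho)B'+z\rho'B=\delta A .
\]
With $B_{-1}=0$, this means that for all $l\geq0$
\begin{equation}\label{system}
B_l''+2A_l'=\delta B_l,\qquad A_l''+2\nu^2B_l'+2\rho B_{l-1}'+\rho'B_{l-1}=\delta A_l .
\end{equation}

The same construction for $\rho^0=e^{2\xi}$ gives functions $A^0$ and $B^0$ on $\Rb$, which agree with $A$ and $B$ for $\xi\ge\xi_*$. They are obtained by eliminating the higher derivatives of $y$ from $\Dc y$. By induction on $j$, each of them equals $e^{-j\xi}$ times a polynomial in $ze^{2\xi}$. We have $B^0\not\equiv0$, since otherwise \eqref{system} would force $A^0\equiv0$, contrary to \eqref{ladder}. Let $L$ be the degree of $B^0$ in $z$. Then $B_L^0$ is a nonzero multiple of $e^{(2L-j)\xi}$ and has no zeros.

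Let $M\ge L$ be the largest index with $B_M\not\equiv0$ on $\mathcal I$. For $l=M+1$, the first equation in \eqref{system} says that $A_{M+1}$ is constant. The second then says that
\begin{equation}\label{top}
2\rho B_M'+\rho'B_M=\eta \ \text{ on } \mathcal I
\end{equation}
for a constant $\eta$. If $M>L$, then $B_M=0$ for $\xi\ge\xi_*$. Hence $\eta=0$, the function $\sqrt\rho\,B_M$ is constant, and $B_M\equiv0$, which is impossible. So $M=L$. The same reasoning gives \eqref{top} for $(\rho^0,B_L^0)$, and the constant is the same because the two sets of functions agree for $\xi\geq\xi_*$.

Near $\xi_*$ we have $B_L\neq0$, so \eqref{top} can be written as
\[
\rho'=\frac{\eta-2\rho B_L'}{B_L}.
\]
Insert this expression for $\rho'$ into \eqref{system} for $0\le l\le L$. Together these equations form a first order system with smooth right-hand side for the unknowns $\rho$ and $A_l,A_l',B_l,B_l'$, $0\le l\le L$. The functions belonging to $\rho$ and those belonging to $\rho^0$ both solve it, and they agree at $\xi_*$. By uniqueness for ordinary differential equations, $\rho=e^{2\xi}$ in a neighborhood of $\xi_*$. This contradicts the choice of $\xi_*$.
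\end{proof}

We are now ready to treat general sources.

\begin{proof}[Proof of Theorem \ref{Thm:Even}]
Assume that $x_0=0$ and that \eqref{outside} holds. Let $f_{1,m}(r,\theta)$ be the component of degree $m$ of $f_1$. By hypothesis there is a degree $m_0$ with $f_{1,m_0}=a(r)Y_*(\theta)\not\equiv0$. If $f_1\ge0$, we can take $m_0=0$. By Lemmas \ref{Lem:BM} and \ref{Lem:Ext}, it is enough to prove that
\begin{equation}\label{goal}
\Lambda_2(z)Y_*=\Lambda_1(z)Y_*\qquad\text{for all } z>0.
\end{equation}

\emph{Step 1: the logarithm as an independent variable.} Let $\Bb'$ be the ball $\{|x|<2\}$ and put $p_j=q_j-1$. Let $\Gc$ and $\Jc$ be the integral operators on $L^2(\Bb')$ with the kernels $G(x-y)$ and $J(x-y)$ of Lemma \ref{Lem:Bessel}. They are bounded and entire in $z$, and for $z>0$ they are real and symmetric. By \eqref{resolvent}, $v_j=\Phi*(q_jf_j-zp_jv_j)$. Hence $V=zv_j$ solves
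\begin{equation}\label{LS}
V=(z\Gc+\zeta\Jc)(q_jf_j-p_jV)\quad\text{in }\Bb'
\end{equation}
with $\zeta=z\log\kappa$.

Now regard $z$ and $\zeta$ as independent complex variables. On a small polydisc $|z|,|\zeta|<\varepsilon$, the Neumann series gives a unique solution $V_j(z,\zeta)\in L^2(\Bb')$ of \eqref{LS}, holomorphic in $(z,\zeta)$. Let $\varphi$ be a test function supported in the annulus $\{1<|x|<2\}$, and put
\[
F(z,\zeta)=\int(V_1-V_2)\varphi\,\D x.
\]
By \eqref{outside}, $F(z,z\log\kappa)=0$ for small $z>0$. If $F\not\equiv0$, let $F_N$ be the nonzero homogeneous part of lowest degree $N$ in its Taylor series. Dividing by $z^N$, we get
\[
F_N(1,\log\kappa)=O\big(z|\log\kappa|^{N+1}\big)\to0\qquad\text{as }\kappa\to0.
\]
This is impossible for a nonzero polynomial in $\log\kappa$. Hence $V_1=V_2$ in the annulus for all $(z,\zeta)$ in the polydisc.

Fix $z\in(0,\varepsilon)$ and expand $V_j=\sum_{l\ge0}V_j^{(l)}\zeta^l$. Put
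\[
\Rc_j=(I+z\Gc p_j)^{-1},\qquad \Kc_j=-\Rc_j\Jc p_j.
\]
Comparing powers of $\zeta$ in \eqref{LS} gives $V_j^{(0)}=z\Rc_j\Gc(q_jf_j)$ and
\begin{equation}\label{coeffs}
V_j^{(1)}=\Rc_j\Jc(I-zp_j\Rc_j\Gc)(q_jf_j),\qquad V_j^{(l)}=\Kc_j^{\,l-1}V_j^{(1)},\quad l\geq1.
\end{equation}
Since $(z-\Delta)\Gc=I$ in $\Bb'$, the operator $\Rc_j$ maps solutions of $\Delta\psi=z\psi$ to solutions of $\Delta\psi=zq_j\psi$. The range of $\Jc$ consists of solutions of the former equation. So for $l\ge1$ the function $V_j^{(l)}$ is a smooth solution of $\Delta\psi=zq_j\psi$ in $\Bb'$, with no source term. As $V_1^{(l)}=V_2^{(l)}$ in the annulus, their common trace $h_l$ on $\Sn$ satisfies
\begin{equation}\label{common}
\Lambda_1(z)h_l=\Lambda_2(z)h_l,\qquad l\ge1.
\end{equation}

\emph{Step 2: computation of $h_l$.} We use the radial medium and drop the index $j=1$ from $p$, $q$, $\Rc$ and $\Kc$. By the Funk--Hecke theorem, the operators $\Gc$, $\Jc$, $\Rc$ and $\Kc$ preserve the functions of each type $Y$, and their action on the radial factor depends only on the degree $m$ of $Y$. Define $\Psi_m(r)$ by
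\[
\Psi_mY=\Rc(i_mY).
\]
This is a nonzero solution of $\Delta\psi=zq\psi$ in $\Bb'$, so
\begin{equation}\label{Psi}
\Psi_m(r)=\Psi_m(1)\,r^{-\mu}y_\nu(\log r),\qquad \Psi_m(1)\ne0.
\end{equation}
By Lemma \ref{Lem:Bessel}(b),
\begin{equation}\label{tau}
\Kc(\Psi_mY)=\tau_m\Psi_mY,\qquad \tau_m=(-1)^\nu\ell_m(p\Psi_m).
\end{equation}
The numbers $\tau_m$ are real and bounded in absolute value by $\|\Kc\|$. From $\Psi_mY=i_mY-z\Gc(p\Psi_mY)$ and $G=\Phi-J\log\kappa$, the same lemma gives
\begin{equation}\label{phase}
r^\mu\Psi_m(r)=(1-z\tau_m\log\kappa)\,I_\nu(\kappa r)-z\tau_m\,(-1)^\nu K_\nu(\kappa r),\qquad 1<r<2 .
\end{equation}

The operator $\Rc\Gc$ is symmetric, as its Neumann series shows. The adjoint of $I-zp\Rc\Gc$ in $L^2(\Bb')$ is therefore $I-z\Rc\Gc p=\Rc$. Thus the integral of $(I-zp\Rc\Gc)(qf_1)$ against $i_mY$ equals the integral of $qf_1$ against $\Psi_mY$. By \eqref{coeffs} and Lemma \ref{Lem:Bessel}(b), the component of degree $m$ of $V_1^{(1)}$ is
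\[
(-1)^{\nu+1}\Psi_m(r)\int_0^1f_{1,m}(t,\theta)\Psi_m(t)q(t)t^{n-1}\,\D t .
\]
Let $\gamma_m(\theta)$ be its value at $r=1$. By \eqref{coeffs} and \eqref{tau},
\begin{equation}\label{hl}
h_l=\sum_{m=0}^\infty\tau_m^{\,l-1}\gamma_m\quad\text{in } L^2(\Sn),\qquad l\ge1.
\end{equation}

\emph{Step 3: extraction of the degree $m_0$.} We claim that for all but countably many $z\in(0,\varepsilon)$,
\begin{equation}\label{good}
\gamma_{m_0}\text{ is a nonzero multiple of }Y_*,\qquad\text{and}\qquad \tau_m\ne\tau_{m_0}\ \text{ for all } m\ne m_0 .
\end{equation}
By \eqref{Psi} and \eqref{green},
\[
\gamma_{m_0}=\pm\Psi_{m_0}(1)^2\,\langle N_{aY_*}(z),Y_*\rangle\,Y_*,
\]
where $N_{aY_*}$ is formed with the speed $c_1$. Since $c_1$ is radial, $N_{aY_*}(z)$ is a multiple of $Y_*$. It is real analytic in $z>0$, and by Lemma \ref{Lem:Inj} it is not identically zero. This proves the first half of \eqref{good}. Next, suppose that $\tau_m=\tau_{m'}$ at some $z$, where $m<m'$. Then \eqref{Psi}, \eqref{phase} and \eqref{ladder} show that $\Dc y_\nu$ is a multiple of $y_{\nu'}$ for $0<\xi<\log2$, and hence for all $\xi\ge0$. Because $c_1\not\equiv1$, Lemma \ref{Lem:Distinct} allows this for only countably many $z$ for each pair $(m,m')$. The claim follows.

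Fix $z$ satisfying \eqref{good}, and consider the polynomials
\[
Q_N(\tau)=\Big(1-\frac{(\tau-\tau_{m_0})^2}{(2\|\Kc\|+1)^2}\Big)^N .
\]
They satisfy $0\le Q_N(\tau_m)\le1$ and $Q_N(\tau_{m_0})=1$, while $Q_N(\tau_m)\to0$ as $N\to\infty$ for $m\ne m_0$. By \eqref{hl}, the sum $\sum_mQ_N(\tau_m)\gamma_m$ is a finite linear combination of the $h_l$. By dominated convergence it tends to $\gamma_{m_0}$ in $L^2(\Sn)$. Hence $Y_*$ lies in the closed span of the $h_l$.

Let $h\in C^\infty(\Sn)$. By \eqref{common} and the symmetry of $\Lambda_j(z)$, the function $(\Lambda_1(z)-\Lambda_2(z))h$ is orthogonal to every $h_l$, and therefore to $Y_*$. Using symmetry once more,
\[
\langle(\Lambda_1(z)-\Lambda_2(z))Y_*,h\rangle=0 .
\]
The left-hand side is real analytic in $z>0$ and vanishes for uncountably many $z$, so it vanishes identically. This is \eqref{goal}, and the theorem follows.
\end{proof}

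\begin{thebibliography}{99}

\bibitem{AKQ} M. Agranovsky, P. Kuchment and E. T. Quinto, \emph{Range descriptions for the spherical mean Radon transform}, J. Funct. Anal. \textbf{248} (2007), 344--386.

\bibitem{AAKS} D. Agrawal, G. Ambartsoumian, V. P. Krishnan and N. Singhal, \emph{On the null space of the backprojection operator and Rubin's conjecture for the spherical mean transform}, arXiv:2406.15815.

\bibitem{Bel} M. I. Belishev, \emph{An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR \textbf{297} (1987), 524--527.

\bibitem{Ben} C. Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. \textbf{218} (2001), 131--132.

\bibitem{CMS} L. Cavallina, R. Magnanini and S. Sakaguchi, \emph{Two-phase heat conductors with a surface of the constant flow property}, arXiv:1801.01352.

\bibitem{CJLLT} L. Chen, Y. Jiang, H. Liu, C. W. K. Lo and L. Tao, \emph{Determining evolutionary equations from a single passive boundary observation}, arXiv:2505.08473.

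\bibitem{CJLTZ} L. Chen, Y. Jiang, H. Liu, L. Tao and S. Zheng, \emph{Recovering evolution equations from a single finite-time passive boundary observation}, arXiv:2612.41718.

\bibitem{CH} T. J. Christiansen and P. D. Hislop, \emph{Some remarks on resonances in even-dimensional Euclidean scattering}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1361--1385.

\bibitem{FH} D. Finch and K. S. Hickmann, \emph{Transmission eigenvalues and thermoacoustic tomography}, Inverse Problems \textbf{29} (2013), 104016; arXiv:1306.5481.

\bibitem{FR} D. Finch and Rakesh, \emph{The range of the spherical mean value operator for functions supported in a ball}, Inverse Problems \textbf{22} (2006), 923--938.

\bibitem{HKN} Y. Hristova, P. Kuchment and L. Nguyen, \emph{Reconstruction and time reversal in thermoacoustic tomography in acoustically homogeneous and inhomogeneous media}, Inverse Problems \textbf{24} (2008), 055006.

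\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse boundary spectral problems}, Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{KL} Y. Kian and H. Liu, \emph{Uniqueness and stability in determining the wave equation from a single passive boundary measurement}, arXiv:2507.10012.

\bibitem{KU} Y. Kian and G. Uhlmann, \emph{Determination of the sound speed and an initial source in photoacoustic tomography}, Trans. Amer. Math. Soc. \textbf{378} (2025); arXiv:2302.03457.

\bibitem{KM} C. Knox and A. Moradifam, \emph{Determining both the source of a wave and its speed in a medium from boundary measurements}, Inverse Problems \textbf{36} (2020), 025002.

\bibitem{KK} P. Kuchment and L. Kunyansky, \emph{Mathematics of thermoacoustic tomography}, European J. Appl. Math. \textbf{19} (2008), 191--224.

\bibitem{LU} H. Liu and G. Uhlmann, \emph{Determining both sound speed and internal source in thermo- and photo-acoustic tomography}, Inverse Problems \textbf{31} (2015), 105005.

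\bibitem{Mo} A. Moradifam, \emph{Simultaneous recovery of the initial source and sound speed for the wave equation under a constitutive constraint}, arXiv:2607.19799.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, Cambridge, 2010.

\bibitem{Sa} A. Savo, \emph{Geometric rigidity of constant heat flow}, Calc. Var. Partial Differential Equations \textbf{57} (2018); arXiv:1709.03447.

\bibitem{Sp} R. Speciel, \emph{Geometric rigidity from the Dirichlet-to-Neumann operator}, arXiv:2608.05577.

\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Instability of the linearized problem in multiwave tomography of recovery both the source and the speed}, Inverse Probl. Imaging \textbf{7} (2013), 1367--1377.

\bibitem{Ta} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations \textbf{20} (1995), 855--884.

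\end{thebibliography}

\end{document}
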